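# PRESCRIBING THE COMPLEXITY OF ATRIODIC CONTINUA

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The classes of trees of the form $\{H: X\text{ is }H\text{-like}\}$ are determined: they are exactly the classes closed under monotone preimages. Each is realized by a plane continuum whose nondegenerate proper subcontinua are arcs, and also by a hereditarily indecomposable plane continuum whose nondegenerate proper subcontinua are pseudo-arcs. For a tree $H$ outside the class, neither example is even a continuous image of an $H$-like continuum. For every graph $G$, continua of both kinds are constructed which are $G$-like, are planar if $G$ is, and are not $H$-like for any strictly simpler graph $H$. This answers questions of Lewis and of Kennaugh.

## I. BASIC TERMINOLOGY

**Definition 1.1.** A *graph* is a compact connected polyhedron of dimension one. Its *rank* is its first Betti number, and a *tree* is a graph of rank zero. A graph $H$ is *simpler* than $G$, written $H\le G$, if a monotone map takes $G$ onto $H$. Equivalently, $H$ arises from $G$ by collapsing finitely many disjoint connected subgraphs. A class of trees is *upward closed* if, along with a tree $T$, it contains every tree $H\ge T$.

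**Definition 1.2.** A continuum is *$H$-like* if it admits maps onto $H$ with arbitrarily small fibers, and *chainable* if it is arc-like.

**Definition 1.3.** A continuum has *type A* if it is indecomposable and its nondegenerate proper subcontinua are arcs. It has *type P* if it is hereditarily indecomposable and its nondegenerate proper subcontinua are pseudo-arcs.

Both types are atriodic, since a triod is decomposable and not chainable. Covers are indexed families of nonempty open sets, and their members are identified with the vertices of the nerve.

**Proposition 1.4.** (a) *An $H$-like continuum has finite covers of arbitrarily small mesh whose nerves are connected subgraphs of subdivisions of $H$.*

(b) *If $X$ is $G$-like and $G\le H$, then $X$ is $H$-like.*

*Proof.* For (a), pull back the open stars of a fine subdivision. For (b), let $\mu:H\to G$ be the collapse. Divide $G$ into small trees at points where $\mu^{-1}$ is single-valued. Map each piece onto its preimage, agreeing with $\mu^{-1}$ at the dividing points. This maps $G$ onto $H$ with small fibers. ∎

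## II. INTRODUCTION

In 1972 Ingram [5] found a nonchainable simple-triod-like plane continuum of type A, and in 1979 he found examples of type P [6]. Minc [9] constructed in 1993 a simple-4-od-like continuum of type A which is not simple-triod-like. In 2009 Kennaugh [7] obtained, for every $n\ge3$, a simple-$n$-od-like continuum of type A which is not simple-$(n-1)$-od-like. In 2025 Hoehn and Maldonado-Garcia [4] gave such examples in the plane. They also announced examples of span zero, generalizing that of Hoehn [3].

All of this work concerns simple-$n$-ods. Lewis [8, Question 27] asked whether, for every graph $G$, some atriodic $G$-like continuum fails to be $H$-like for each strictly simpler $H$. Question 5.4 of [7] asks the same, and asks for hereditarily indecomposable examples as well. Question 5.3 there seeks planar examples of type P for simple-$n$-ods. Question 5.5 seeks an atriodic continuum approximable by simple ods, but not by ods of bounded order. Question 5.6 concerns the order of a branch point.

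All of these questions are answered affirmatively here. The main results hold for type A and for type P.

- For every upward closed class $\mathcal C$ of trees there is a tree-like plane continuum which is $H$-like for each $H\in\mathcal C$, and which is not a continuous image of an $H$-like continuum for any other tree $H$ (Theorem 4.10). By Proposition 1.4(b), no other classes can occur.
- For every graph $G$ there is a $G$-like continuum, planar if $G$ is, which is not $H$-like for any strictly simpler graph $H$ (Theorem 4.11).

Proposition 4.13 shows that the first result cannot be extended by letting $H$ range over all graphs.

Several ingredients come from earlier work. Spirals as obstructions to continuous surjections go back to Waraszkiewicz [11]. Folding the edges together at a branch point, and distinguishing strands by the depth at which they turn, are devices of Ingram [5], developed in [3, 4]. The induction through the levels of an inverse sequence follows the outline of [9, 7], although the dual graphs used there are replaced by a count of winding numbers. Lemma 3.2 is a variant of a construction of Minc and Transue [10].

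## III. PRELIMINARIES

The main result of this chapter says that a tree cover either detects winding around a tree $S$ or has a nerve at least as complicated as $S$.

Let $S$ be a tree whose edges have length 10, vertices of order two being allowed. For adjacent vertices $v,w$, let $S(v,w)$ be the component containing $w$ after the open edge $vw$ is removed. Call $B(v,w)=vw\cup S(v,w)$ a *branch at $v$*. A *tour* of $S$ is a map $\tau:\mathbb R\to S$ of period 1 which, in each period, goes once around a plane drawing of $S$ without pausing. Each set $\tau^{-1}(S(v,w))$ has the form $I+\mathbb Z$ with $I$ an interval or a point.

Let $y,y'$ lie in a member $U_0$ of a cover of a connected space $Y$. A *circuit* from $y$ to $y'$ consists of points $y=y_0,\dots,y_n=y'$ and members $U_1,\dots,U_n$ with $y_{i-1},y_i\in U_i$ and $U_1=U_n=U_0$. The $U_i$ form a closed walk in the nerve, with repetitions allowed. By connectedness, there are circuits whose steps are as short as desired with respect to any given map of $Y$ into a metric space.

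**Theorem 3.1.** *Let $Y$ be connected, with a cover whose nerve $N$ is a possibly infinite tree. Let $\theta:Y\to\mathbb R$ be a map with $\operatorname{diam}\tau\theta(U)<1$ for every member $U$. Suppose some member $U_0$ contains points $y,y'$ with $|\theta(y)-\theta(y')|\ge1$. Then $N$ has a finite subtree $M\ge S$ such that, for every branch vertex $U$ of $M$, each point of $\tau\theta(U)$ is more than 4 from the end points of $S$.*

*Proof.* Take a circuit from $y$ to $y'$ such that $\tau$ maps the interval between $\theta(y_{i-1})$ and $\theta(y_i)$ to a set of diameter less than 1, for every $i$. Root $N$ at $U_0$, and let $A(U)$ consist of $U$ and its descendants. Put
$$\mu_U(t)=\sum_{i:\,U_i\in A(U)}\big(\lfloor\theta(y_i)-t\rfloor-\lfloor\theta(y_{i-1})-t\rfloor\big).$$
This function has period 1, and $\mu_{U_0}$ vanishes nowhere. A maximal run of the walk in $A(U)$ begins and ends at $U$, so its contribution telescopes to two terms involving points of $U$. Therefore:

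(1) $\mu_U$ is constant on each interval whose image under $\tau$ misses $\tau\theta(U)$.

(2) If $\tau(t)$ is at distance at least 1 from $\tau\theta(U)$, then $\mu_U(t)=\sum_V\mu_V(t)$, summed over the children $V$ of $U$.

Choose a vertex $v(U)$ of $S$ less than 6 from every point of $\tau\theta(U)$. If $U,V$ are adjacent, then $v(U),v(V)$ are equal or adjacent. In the latter case $\tau\theta(V)$ lies in the open edge between them. For $v=v(U)$, (1) shows that $\mu_U$ is constant on each $\tau^{-1}(S(v,w))$. Let $S_U$ be the union of $\{v\}$ and the branches $B(v,w)$ for which this constant is nonzero.

A *model at $U$* of a subtree $S'\ni v(U)$ is a finite subtree of $A(U)$ containing $U$, together with a monotone simplicial map onto $S'$ that sends $U$ to $v(U)$. It is also required that $v(V)$ is not an end point of $S$ whenever $V$ has two or more children in the model. Taking preimages restricts a model to any smaller subtree containing $v(U)$.

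A model of $S$ at any vertex proves the theorem, so suppose there is none. We show that $S_U$ has a model at $U$, by induction from the leaves of the finite subtree visited by the walk. Since $S_{U_0}=S$, this will be a contradiction.

Put $v=v(U)$. For each branch $B(v,w)\subseteq S_U$, use (2) to assign to it a child $V$ such that $\mu_V$ is nonzero at a point of $\tau^{-1}(S(v,w))$. For each child $V$ so used, we model its assigned branches in $\{U\}\cup A(V)$, sending $U$ to $v$.

If $v(V)=v$, the assigned branches lie in $S_V$. Restrict the model of $S_V$ and adjoin $U$.

Suppose $v(V)=u\ne v$. By (1), $\mu_V$ has a constant value $\alpha$ on $\tau^{-1}(S(v,u))$ and a constant value $\beta$ on $\tau^{-1}(S(u,v))$. They are not both nonzero, since then $S_V=S$.

- If $\alpha\ne0$, the only assigned branch is $B(v,u)$, and $S_V=S(v,u)$. Adjoin the edge $UV$ and map it onto $vu$.
- If $\beta\ne0$, the assigned branches lie in $S(u,v)$, and $S_V=B(u,v)$. Compose the model map with the collapse of $uv$ to $v$, adjoin $U$, and restrict.

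These models meet only at $U$, and their union maps monotonically onto $S_U$. If two children are used, there are two branches at $v$, so $v$ is not an end point. This completes the induction. ∎

A path $w$ is *$\delta$-crooked* if for all parameters $x\le y$ there are $x\le s\le t\le y$ with $d(w(s),w(y))\le\delta$ and $d(w(t),w(x))\le\delta$. Two classical facts are used (see [2, 10]). For all $L,\delta>0$ there is a piecewise linear $\delta$-crooked path from $0$ to $L$ in $[0,L]$. Every nondegenerate hereditarily indecomposable chainable continuum is a pseudo-arc.

**Lemma 3.2.** *For $L,\eta,\delta>0$ there is a piecewise linear map of $[0,L]$ onto itself which fixes the ends, moves points at most $6\eta$, and is $\delta$-crooked on every interval whose image has diameter less than $5\eta$.*

*Proof.* Let $w:[0,1]\to[0,L]$ be a crooked path as above. Put $\bar w(t)=\max_{s\le t}w(s)$ and $u=\max(w,\bar w-5\eta)$.

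Let $J$ be an interval with $\operatorname{diam}u(J)<5\eta$. Either $u=w$ on $J$, or $u(z)=\bar w(z)-5\eta$ for some $z\in J$. In the second case $w<\bar w(z)$ on $J$, so $\bar w$ is constant there and $u$ is the maximum of $w$ and a constant. In both cases $u|J$ is $\delta$-crooked.

For small $\epsilon>0$, the homeomorphism $\lambda(t)=(1-\epsilon)\bar w(t)+\epsilon Lt$ is within $\eta$ of $\bar w$. Take $u\lambda^{-1}$. ∎

## IV. THE EXAMPLES

Each bonding map winds one graph many times around the preceding one. It is then adjusted by a small perturbation, which controls the proper subcontinua without disturbing the argument about covers.

### 4.1 Definitions

**Definition 4.1.** A *frame* for a graph $G$ of rank $r$ consists of the following choices.

Cut $G$ at $r$ points of order two so as to obtain a tree $T$. Fix a plane drawing of $T$, taken from a plane drawing of $G$ if $G$ is planar. Choose a root $o$ which is not an end point of $T$. The root and the branch points are called *nodes*.

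Give $T$, and hence $G$, a path metric, and call $h(x)=d(o,x)$ the *height*. The nodes are to have heights divisible by 10, and all end points of $T$ are to have the same integer height $R$. Fix a multiple $m<R$ of 10 exceeding the heights of all nodes. Write $T[s]=\{h\le s\}$. The *core* is $S=T[m]$, with vertices at the heights divisible by 10. The components of $T\setminus S$ are the *legs*, and $\rho:T\to S$ collapses them.

Let $\tau$ be a tour of $S$ following the drawing. It starts at a *base point* $p$ of height 8, moving away from $o$. Number the end points $\ell_1,\ell_2,\dots$ of $T$ in the order in which $\tau$ reaches their legs, at times $0<t_1<t_2<\dots<1$. For $m<s\le R$, let $\tau_s$ be the loop at $p$ obtained from $\tau|[0,1]$ by inserting, at each leg, a trip out to height $s$ and back.

Finally fix a positive multiple $Q$ of 1000. A *cell of level $j$* is an arc which $h$ maps homeomorphically onto $[j/Q,(j+1)/Q]$. The ends of cells are *grid points*. Order the cells by level, and within a level in the reverse of the order in which a tour from $p$ reaches them.

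**Definition 4.2.** Let $G,G'$ be framed graphs, with primes marking the data of $G'$. Two settings are considered:

- **(T)** both graphs are trees;
- **(G)** $G'$ is a copy of $G$, with the same cuts, drawing, core and base point.

List the cells in the core of $T'$ in order as $C_1,\dots,C_L$, and assume $R=m+10L+10$. The *depth* of $C_i$ is $m+10i$, and every other cell of $T'$ has depth $R$.

The *spiral map* $\sigma:T'\to T$ sends each cell of depth $s$, traversed upward, along $\tau_s$, piecewise linearly and without pausing. In setting (G), the path assigned to the cell containing $\ell_i'$ is prolonged along $\tau_R$ until it reaches $\ell_i$.

In both settings $\sigma$ induces a surjection $G'\to G$. In setting (G) this is a homotopy equivalence, because $\sigma$ is homotopic, relative to the end points, to a homeomorphism.

There is a map $\theta:T'\to\mathbb R$ with
$$\rho\sigma=\tau\theta,\qquad |\theta-Q'h'|\le2.$$
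It is nondecreasing from $j$ to $j+1$ along each cell of level $j$, and continues a little further on the prolonged cells. On a cell of level $j$ in the core, it equals $j+t_i$ wherever $\sigma$ takes values in the $i$th leg.

**Definition 4.3.** Two self-maps of a framed graph $G$ are needed.

For each node $v$ choose a cell $C_v$ with ends $v$ and $v^+$. Consider any arc of two cells issuing from $v$. The map $b$ sends its first cell isometrically onto $C_v$, running from $v^+$ to $v$, and sends its second cell linearly onto the whole arc, starting at $v$. Elsewhere $b$ is the identity. Thus $b$ moves points at most $1/Q$, and within $1/Q$ of $v$ the value $b(x)$ depends only on $d(v,x)$.

The nodes divide $G$ into arcs and loops. On each of these let $\kappa$ be given by Lemma 3.2, with $\eta=1/Q$ and a value of $\delta$ specified below.

Put $g=b$ for type A and $g=b\kappa$ for type P. Then $g$ is onto, is homotopic to the identity, and moves points at most $7/Q<1/100$.

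### 4.2 The Bonding Maps

Let $G_0,G_1,\dots$ be any sequence of trees, in setting (T), or a constant sequence of graphs, in setting (G). Choose their cores and put $Q_k=1000(k+1)$. The core of $G_{k+1}$ and the number $Q_{k+1}$ then determine $R_k$ by Definition 4.2. In particular $\operatorname{diam}G_k\ge R_k\to\infty$. Define
$$f_k=\sigma_kg_{k+1}:G_{k+1}\to G_k,\qquad X=\varprojlim(G_k,f_k).$$
Write $\pi_k:X\to G_k$ for the projections and $f_i^k:G_k\to G_i$ for the composites.

For type P, choose $\delta_k$ successively so that $f_i^{k-1}\sigma_{k-1}b_k$ takes points at most $\delta_k$ apart to points less than $1/k$ apart, for all $i<k$. For a subcontinuum $K\subseteq X$, put $K_k=\pi_k(K)$.

**Proposition 4.4.** *If $K$ is proper, then for all large $k$ the set $g_k(K_k)$ contains no cell, and $K_k$ is a tree or point of diameter less than 1. Hence $X$ is indecomposable.*

*Proof.* Suppose $g_{k+1}(K_{k+1})$ contains a cell. Then $K_k\supseteq T_k[m_k+10]$, so $g_k(K_k)$ contains a cell of depth $R_{k-1}$. Hence $K_{k-1}=G_{k-1}$, which fails for large $k$.

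A continuum containing no cell has diameter at most $2/Q_k$. Thus $\operatorname{diam}K_k\le16/Q_k$ for large $k$. Two such sets cannot cover $G_k$. ∎

**Proposition 4.5.** *With $g_k=b_k$, the continuum $X$ has type A.*

*Proof.* Call $x\in G_k$ *singular* if it is a node or $f_{k-1}$ is not locally injective at $x$. There are finitely many singular points. Let $D_k$ consist of the base point and the points of integer height at least $m_k$. Distinct points of $D_k$ are at least 1 apart.

No point of $D_k$ is singular. Near such a point $b_k$ is the identity, and $\sigma_{k-1}$ runs without turning through or up to the base point, an end point, or a cut.

Moreover $f_{k-1}$ sends $D_k$ and all singular points into $D_{k-1}$. Indeed, $b_k$ preserves grid points and is locally injective elsewhere, while $\sigma_{k-1}$ sends grid points and turning points into $D_{k-1}$.

Let $K$ be a nondegenerate proper subcontinuum, with $\operatorname{diam}K_k<1$ for $k\ge k_0$. Suppose $K_i$ and $K_j$ both contain singular points, where $k_0<i<j$. Then $K_i$ meets $D_i$. So it contains an arc from a point of $D_i$ to a singular point, with no singular point in its interior. A locally injective path in a tree is injective. Hence $K_{i-1}$ contains two points of $D_{i-1}$, a contradiction.

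For all large $k$, therefore, $K_k$ has no singular point. It is then an arc, which $f_{k-1}$ maps homeomorphically onto $K_{k-1}$. Thus $K$ is an arc. ∎

**Proposition 4.6.** *With $g_k=b_k\kappa_k$, the continuum $X$ has type P.*

*Proof.* Let $K$ be a nondegenerate proper subcontinuum and let $k$ be large. Then $\operatorname{diam}\kappa_k(K_k)\le4/Q_k$. If $K_k$ contains no node, it is an arc. If it contains a node $v$, then $\kappa_k(K_k)$ lies within $1/Q_k$ of $v$, since otherwise $g_k(K_k)\supseteq C_v$. In that case $g_k(K_k)\subseteq C_v$. It follows that $K$ is an inverse limit of arcs, and so is chainable.

Suppose $K=A\cup B$ for subcontinua $A,B$, with $x\in A\setminus B$ and $y\in B\setminus A$. Write $x_k,y_k$ for the coordinates. Choose $i$ with $x_i\notin B_i$ and $y_i\notin A_i$. We claim that, for large $k$, the arc from $x_k$ to $y_k$ in $K_k$ contains points $s,t$, in this order, with
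$$d(f_i^k(s),y_i)<1/k,\qquad d(f_i^k(t),x_i)<1/k.$$

If the arc has no node in its interior, this follows from the crookedness of $\kappa_k$. Otherwise it passes through a node $v$, and by symmetry we may assume $d(v,\kappa_kx_k)\le d(v,\kappa_ky_k)$. Choose $x'$ between $v$ and $y_k$ with $d(v,\kappa_kx')=d(v,\kappa_kx_k)$. Then $g_kx'=g_kx_k$, and crookedness on the arc from $x'$ to $y_k$ gives the claim.

For large $k$ the first inequality forces $s\notin A_k$. Hence the arc from $s$ to $y_k$ lies in $B_k$. So $t\in B_k$, contradicting the second inequality. Together with Proposition 4.4, this shows that $X$ is hereditarily indecomposable. Its nondegenerate proper subcontinua are therefore pseudo-arcs. ∎

**Proposition 4.7.** *If the graphs $G_k$ are planar, so is $X$.*

*Proof.* Call a piecewise linear plane embedding *admissible* if it induces the chosen cyclic orders at all nodes, or reverses them all. Given an admissible embedding of the range, each of $\kappa,b,\sigma$ can be uniformly approximated by admissible embeddings of its domain.

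For $\kappa$, draw the graph of the function in a thin rectangle along each arc or loop. For $b$, push each node $v$ along a path beside $C_v$, with its edges trailing behind it.

For $\sigma$, shorten the legs of $T$ slightly. Draw $T'$ in a horizontal strip, with height as abscissa and with the cells of each level placed from bottom to top in their order. Wind the strip outward around $T$, close to $T$, with one turn per level and with its bottom side facing $T$. Each cell then runs outside all earlier cells. Depth never decreases along the order, so each cell can round the legs arbitrarily near its own depth.

In setting (G), the strand ending at $\ell_1'$ is outermost in the last partial turn, and it stops at $\ell_1$. After that the strand ending at $\ell_2'$ is outermost, and so on. The ends can therefore be joined across the cuts without crossings.

Now proceed as in Anderson and Choquet [1]. Choose successively admissible embeddings $\phi_k$ and numbers $\epsilon_k>0$ with $\epsilon_{k+1}\le\epsilon_k/2$ and $|\phi_{k+1}-\phi_kf_k|<\epsilon_k$. Take $\epsilon_k$ so small that $|\phi_kx-\phi_kx'|\le4\epsilon_k$ implies $d(f_i^kx,f_i^kx')<1/(k+1)$ for all $i\le k$. Then $\phi_k\pi_k$ converges uniformly to an injection. ∎

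### 4.3 Covers

The next proposition shows that a sufficiently simple cover which is fine at one level is also fine at the next.

**Proposition 4.8.** *Let $\sigma:T'\to T$ be a spiral map with $Q'\ge1000(c+1)$. Let $Y$ be connected and $\pi:Y\to T'$ a map. Suppose $Y$ has a cover whose nerve $N$ is a tree, with $\operatorname{diam}\sigma\pi(U)<1$ for every member $U$. Assume:*

(i) *there is no finite subtree $M\ge T$ of $N$ all of whose branch vertices $U$ satisfy $\sigma\pi(U)\subseteq T[m-4]$;*

(ii) *$\sigma\pi(U)$ meets $T[R-1]$ for at most $c$ branch vertices $U$ of $N$.*

*Then $\operatorname{diam}\pi(U)\le1/10$ for every member $U$.*

*Proof.* Apply Theorem 3.1 to the core $S$ and the map $\theta\pi$. By (i),
$$|\theta\pi(y)-\theta\pi(y')|<1\quad\text{whenever $y,y'$ lie in one member.}\tag{3}$$

Suppose $y,y'\in U_0$ and $d(\pi y,\pi y')>1/10$. By (3), the heights of $\pi y$ and $\pi y'$ differ by less than $5/Q'$. So the lowest point $z$ of the arc between them is a node, and both points are more than $1/25$ above $z$.

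Put $j_0=Q'h'(z)$. More than $2c$ integers $j$ satisfy $j_0+2\le j\le j_0+Q'/25-6$. The cells of these levels lie in the core, so $\sigma$ maps them into $T[R-1]$. By (3), a set $\theta\pi(U)$ meets at most two of the intervals $[j,j+1]$. By (ii), we may therefore fix such a $j$ for which $\theta\pi(U)$ misses $[j,j+1]$ for every branch vertex $U$.

Call a member *middle* if its $\theta\pi$-image meets $[j,j+1]$. By (3), every other member is *low* or *high*, according to the side on which its image lies. The member $U_0$ is high.

Call the components of $\theta^{-1}((j-1,j+2))$ *strands*. They are open arcs, at least $2/Q'$ apart, and each contains one cell of level $j$. The map $\pi$ sends middle members into the union of the strands. One strand $Z$ lies on the arc from $z$ to $\pi y$.

Take a circuit from $y$ to $y'$ such that each arc from $\pi y_{i-1}$ to $\pi y_i$ has length less than $1/(2Q')$ and $\sigma$-image of diameter less than 1. During a maximal run of middle members, the points $\pi y_i$ stay in one strand. Call the run a *pass* if it leads from a low member to a high member or conversely.

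The midpoint of the level $j$ cell in $Z$ separates $\pi y$ from $\pi y'$, and it can be crossed only during a middle run in $Z$. Consequently:

(4) the numbers of upward and downward passes in $Z$ are different.

Consider a component $P$ of the subgraph of $N$ spanned by the middle members, and suppose a pass goes through it. Since $P$ contains no branch vertex of $N$, it is a path joined to the rest of $N$ by exactly two edges. Every pass through $P$ visits all its members. The walk is closed and $N$ is a tree, so $P$ is passed equally often in each direction. To contradict (4), it suffices to show that all passes through $P$ use the same strand.

Otherwise, two of them use strands whose level $j$ cells have depths $s$ and $s'\ge s+10$. The second pass includes a point $y^*$ with $\sigma\pi(y^*)$ in the first leg at height greater than $s'-1$, and with $\theta\pi(y^*)=j+t_1$. A member of $P$ containing $y^*$ also contains a point $y^{**}$ of the first pass. Then $\sigma\pi(y^{**})$ is in the same leg, at height greater than $s'-2>s$.

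It follows that $\theta\pi(y^{**})\in t_1+\mathbb Z$, so (3) gives $\theta\pi(y^{**})=j+t_1$. Thus $\pi(y^{**})$ lies in the level $j$ cell of the first strand. The image of that cell does not rise above height $s$, a contradiction. ∎

**Theorem 4.9.** *Let $X$, of either type, be built from trees $T_0,T_1,\dots$ in setting (T). For a tree $H$ the following are equivalent:*

(a) *$T_k\le H$ for infinitely many $k$;*

(b) *$X$ is $H$-like;*

(c) *$X$ is a continuous image of an $H$-like continuum.*

*Proof.* Only finitely many trees are simpler than $H$, up to homeomorphism. So (a) implies (b) by Proposition 1.4(b). Clearly (b) implies (c).

Suppose $\phi$ maps an $H$-like continuum $Y$ onto $X$, and (a) fails. Let $H$ have $c$ branch points, and choose $k_0\ge c$ with $T_k\not\le H$ for all $k\ge k_0$. Take a finite cover $\mathcal U$ of $Y$ whose nerve is a subtree of a subdivision of $H$, such that
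$$\operatorname{diam}\pi_k\phi(U)<1\quad\text{for all }U\in\mathcal U\tag{5}$$
holds for $k=k_0$.

If (5) holds for some $k\ge k_0$, apply Proposition 4.8 with $\pi=g_{k+1}\pi_{k+1}\phi$. Condition (i) holds because every subtree of $H$ is simpler than $H$, and (ii) is immediate. Since $g_{k+1}$ moves points less than $1/100$, (5) follows for $k+1$.

Thus (5) holds for all $k\ge k_0$. By connectedness, $\operatorname{diam}T_k\le|\mathcal U|$ for all these $k$. This contradicts $R_k\to\infty$. ∎

**Theorem 4.10.** *For every upward closed class $\mathcal C$ of trees there are tree-like plane continua $X$ of type A and of type P such that, for each tree $H$,*
$$H\in\mathcal C\iff X\text{ is }H\text{-like}\iff X\text{ is a continuous image of an }H\text{-like continuum}.$$

*Proof.* If $\mathcal C$ is nonempty, let $(T_k)$ list each of its members infinitely often. If it is empty, let $T_k$ be a simple-$(k+3)$-od. Apply Theorem 4.9 and Propositions 4.5–4.7. ∎

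Taking $\mathcal C$ to be the trees with at least $n$ end points strengthens the main theorems of [7] and [4], and answers Question 5.3 of [7]. The example for the empty class answers Question 5.5.

**Theorem 4.11.** *For every graph $G$ there are $G$-like continua $X$ of type A and of type P, planar if $G$ is planar, with the following property. If $X$ is $H$-like and $\operatorname{rank}H\le\operatorname{rank}G$, then the ranks are equal, and $H$ has at least as many branch points and at least as many end points as $G$. In particular, if $H\le G$ and $X$ is $H$-like, then $H$ is homeomorphic to $G$.*

*Proof.* Build $X$ in setting (G), and put $r=\operatorname{rank}G$. Let $H$ be as stated, with $c$ branch points, and fix $k_0\ge c$. Take a cover $\mathcal U$ of $X$ as in Proposition 1.4(a), with $\operatorname{diam}\pi_{k_0}(U)<1$ for every member.

Choose $j>k_0$ so large that $R_j>|\mathcal U|$ and every fiber of $\pi_j$ lies in a member. The nonempty sets $V=\{x\in G_j:\pi_j^{-1}(x)\subseteq U\}$ form an open cover of $G_j$. Its nerve $N$ is a connected subgraph of a subdivision of $H$, and $\operatorname{diam}f_{k_0}^j(V)<1$.

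The bonding maps are homotopy equivalences. Lift them to the universal covers $\tilde G_k$, equivariantly with respect to a free group $F$ of rank $r$. Each $V$ lifts to sheets whose images in $\tilde G_{k_0}$ have diameter less than 1. The nerve $\tilde N$ of the sheets is a connected regular covering of $N$ with group $F$. So the fundamental group of $N$ maps onto $F$, which forces $\operatorname{rank}N=\operatorname{rank}H=r$. Finitely generated free groups are Hopfian, so this surjection is an isomorphism. Hence $\tilde N$ is a tree.

Each $\tilde G_k$ is tiled by copies of $T_k$. The lifted spiral map takes tiles onto tiles and commutes with the nearest-point retractions onto them. Suppose the sheets have images of diameter less than 1 in $\tilde G_k$, where $k_0\le k<j$. Fix a tile $T'$ of $\tilde G_{k+1}$, with image tile $T$. Let $\pi:\tilde G_j\to T'$ be the lift of $g_{k+1}f_{k+1}^j$ followed by the retraction.

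Distinct translates of $T[R_k-1]$ are at least 2 apart. So at most one sheet over each $V$ has $\sigma\pi$-image meeting $T[R_k-1]$. This gives condition (ii) of Proposition 4.8.

Suppose (i) also holds for every tile. Then the image of a sheet under the lift of $g_{k+1}f_{k+1}^j$ retracts to a set of diameter at most $1/10$ in every tile. An arc between two points of that image cannot cross a whole tile, so the image has diameter at most $1/5$. The sheets therefore have images of diameter less than 1 in $\tilde G_{k+1}$.

This induction cannot continue up to $j$, since it would give $R_j\le|\mathcal U|$. So (i) fails at some stage. There is then a subtree $M\ge T$ of $\tilde N$ whose branch vertices project to distinct branch vertices of $N$, of no smaller order.

Let $\beta(\cdot)$ be the number of branch points, and let $e(\cdot)$ be the sum of $(\text{order}-2)$ over the branch points. Then
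$$\beta(H)\ge\beta(M)\ge\beta(T)=\beta(G),\qquad e(H)\ge e(M)\ge e(T)=e(G).$$
A graph of rank $r$ has $e+2-2r$ end points, so both asserted inequalities follow.

Finally, if $H\le G$ and the ranks are equal, $H$ is obtained by successively contracting edges which are not loops. Such a contraction increases neither the number of branch points nor the number of end points. It lowers one of them unless it preserves the homeomorphism type. ∎

Following [7], a point $x$ is a *branch point of order $n$* of a continuum if there are covers of arbitrarily small mesh whose nerves are simple-$n$-ods and whose central members contain $x$. The next result answers Question 5.6 there.

**Proposition 4.12.** *For each $n\ge4$, some simple-$(n-1)$-od-like continuum has a branch point of order $n$ which is not a branch point of order $n-1$.*

*Proof.* Let $T_k$ be a simple-$n$-od for odd $k$ and a simple-$(n-1)$-od for even $k$, rooted at the center, with $m_k=10$. For odd $k$ move the base point to the root, which does not affect Proposition 4.8. Use the bonding maps $\sigma_k$. The inverse limit is simple-$(n-1)$-od-like, and the sequence $x$ of base points is a branch point of order $n$.

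Suppose a cover with nerve a simple-$(n-1)$-od has $x$ in its central member, and its members project to sets of diameter less than 1 in $T_1$. Condition (i) of Proposition 4.8 holds at odd levels because the nerve has too few end points. It holds at even levels because the projection of the central member contains a point of height $8>m_k-4$. The induction in Theorem 4.9 gives a contradiction. ∎

Some restriction on the rank of $H$ is unavoidable in Theorems 4.10 and 4.11, whatever construction is used.

**Proposition 4.13.** *A $G$-like continuum $X$ whose nondegenerate proper subcontinua are chainable is $H$-like for some graph $H$ with at most one branch point.*

*Proof.* Fix a triangulation of $G$, a small $\epsilon>0$, and a nonempty open set $U\subseteq X$ of diameter less than $\epsilon$. Each component of $Z=X\setminus U$ has a clopen neighborhood in $Z$ which maps into an interval with fibers of diameter less than $\epsilon$. A finite clopen partition gives such a map $\phi:Z\to[0,1]$. Choose $\eta>0$ so that intervals of length at most $\eta$ have $\phi$-preimages of diameter less than $\epsilon$.

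Choose a surjection $\alpha:X\to G$ with fibers of diameter less than $\epsilon$, so small that $\phi$ varies by less than $\eta$ on the part of each fiber in $Z$. Let $W_1,\dots,W_s$ be the components of $G\setminus\alpha(\overline U)$ which contain vertices. Put $Z_i=\overline{\alpha^{-1}(W_i)}\subseteq Z$.

Remove each $W_i$ from $G$, and add in its place a disjoint copy $I_i$ of $[0,1]$. Collapse to a single point $*$ the remaining vertices of $G$, the boundary points of the $W_i$, and the intervals in $I_i$ spanned by the sets $\phi(Z_i\cap\alpha^{-1}(q))$ for $q\in\partial W_i$. The result has no branch point other than $*$, and its number of edges is bounded in terms of $G$.

Map $Z_i$ to $I_i$ by $\phi$, and map the rest of $X$ by $\alpha$. These definitions agree on overlaps. The fiber over $*$ lies within $2\epsilon$ of $\overline U$, and the other fibers have diameter less than $\epsilon$. Only finitely many homeomorphism types can occur as the image, so one of them occurs for arbitrarily small $\epsilon$. ∎

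## V. FURTHER QUESTIONS

For trees, Theorem 4.10 is a complete classification. For graphs with cycles, Theorem 4.11 excludes every strictly simpler graph, but it does not exclude every incomparable graph of the same rank.

**Question 5.1.** For which graphs $G$ of positive rank is there a continuum of type A which, among graphs $H$ of that rank, is $H$-like exactly when $G\le H$?

When $\mathcal C$ omits the arc, the examples of Theorem 4.10 are not continuous images of chainable continua. The present method does not address the span zero phenomenon of [3].

**Question 5.2.** Is every upward closed class of trees of the form $\{H:X\text{ is }H\text{-like}\}$ for some continuum $X$ of span zero?
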